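\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\btau}{\bm{\tau}}

\title[Internal doubly periodic waves for all parameters]{Internal doubly periodic waves with vorticity for all parameters and all lattices}
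\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study steady gravity-capillary waves in a layered fluid with $n$ free interfaces and a Beltrami flow in each layer. For all stably ordered densities, all depths, positive interfacial tensions and vorticity constants, and for every lattice, we construct analytic two-parameter families of three-dimensional waves whose period lattice is exactly the given one. This removes the parameter assumptions from an existence theorem of Seth. For one interface, unwanted modes in the kernel are excluded by means of the Pila--Wilkie counting theorem. For several interfaces they are excluded by an algebraic argument which uses arbitrarily small jumps in the underlying laminar flow. An example shows that, without such jumps, the hypothesis of the earlier theorem can fail at every laminar flow. All the families extend to global curves of three-dimensional waves.
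\end{abstract}
\maketitle

\section{Introduction}
This paper concerns steady waves in a stack of $n+1$ immiscible ideal fluids, $n\geq1$. Fix $0=d_0<d_1<\dots<d_{n+1}$ and put $h_j=d_j-d_{j-1}$. The $j$th fluid fills the layer
\[
\Omega_j=\{(\bx',z)\in\R^2\times\R: d_{j-1}+\eta_{j-1}(\bx')<z<d_j+\eta_j(\bx')\},
\]
where $\eta_0=\eta_{n+1}=0$ and the profiles $\bet=(\eta_1,\dots,\eta_n)$ are unknown. The densities are constants with $\rho_1>\dots>\rho_{n+1}\geq0$. We write $m\in\{n,n+1\}$ for the number of layers of positive density. If $m=n$, then $\eta_n$ is a free surface, and the top layer is discarded together with all terms containing the factor $\rho_{n+1}$.

In a frame moving with the wave, the velocity $\bu^{(j)}$ in $\Omega_j$ is taken to be a strong Beltrami field tangent to the boundary:
\begin{equation}\label{eq:beltrami}
\nabla\times\bu^{(j)}=\alpha_j\bu^{(j)},\quad \nabla\cdot\bu^{(j)}=0\quad\text{in }\Omega_j,\qquad \bu^{(j)}\cdot\bm{n}=0\quad\text{on }\partial\Omega_j,
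\end{equation}
for $j=1,\dots,m$, with constants $\alpha_j\in\R$. Such a field solves the steady Euler equations with Bernoulli's pressure. The Young--Laplace law on the $j$th interface then reads
\begin{equation}\label{eq:dynamic}
\frac{\rho_j}{2}|\bu^{(j)}|^2-\frac{\rho_{j+1}}{2}|\bu^{(j+1)}|^2+g_j\eta_j-\sigma_j\nabla\cdot\frac{\nabla\eta_j}{\sqrt{1+|\nabla\eta_j|^2}}=Q_j,\qquad j=1,\dots,n.
\end{equation}
Here $g_j=(\rho_j-\rho_{j+1})g$, where $g>0$ is gravity, $\sigma_j>0$ is the interfacial tension, and $Q_j$ is an unknown constant.

We look for solutions that are periodic in $\bx'$ with respect to a lattice $\Lambda\subset\R^2$. Every $\eta_j$ is required to have mean zero, so the amount of each fluid is fixed. The dual lattice is $\Lambda'=\{\bk:\bk\cdot\bm{\lambda}\in2\pi\Z\text{ for all }\bm\lambda\in\Lambda\}$. With $\be(\gamma)=(\cos\gamma,\sin\gamma)$, we write $\bk=k\be(\gamma)$, $\bk^\perp=k\be(\gamma+\pi/2)$ and $\bk_i=k_i\be(\gamma_i)$. The \emph{period lattice} of a solution is the group of all horizontal translations that preserve $\bet$. It may be larger than $\Lambda$.

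\subsection{Background}
Doubly periodic gravity-capillary waves on a single irrotational layer were constructed by Reeder and Shinbrot \cite{RS} for symmetric lattices and by Craig and Nicholls \cite{CN} for general ones. The variational method of \cite{CN} allows kernels of any dimension, and it has recently been taken much further by Barbieri, Berti and Mazzucchelli \cite{BBM}. For large kernels it gives three-dimensional $\Lambda$-periodic waves, but it does not identify their period lattice or arrange them in a regular family. Irrotational internal waves in three dimensions were obtained by Nilsson \cite{Nil}.

Doubly periodic waves on a Beltrami flow were first constructed by Lokharu, Seth and Wahl\'en \cite{LSW} for one layer; see also \cite{GNPW}. Hilder, To and Wahl\'en \cite{HTW} have continued these waves globally. These results start from a laminar flow at which the kernel of the linearisation is two-dimensional and a transversality condition holds.

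The closest earlier work is that of Seth \cite{Seth}, who treats the present problem. Under a non-resonance condition, he obtains an analytic two-parameter family of waves near any continuous laminar flow with those two properties \cite[Assumption 5.1, Theorem 5.3]{Seth}. He verifies the properties in two situations. One is $n=1$, with a symmetric lattice, certain inequalities between the parameters, and almost every $\sigma_1$. The other is small $\bm\alpha$, with a non-degenerate symmetric lattice and after a perturbation of $\bm\sigma$ \cite[Proposition 6.2, Theorem 6.4]{Seth}. General lattices, prescribed tensions, and large vorticity with several interfaces are left open there.

\subsection{Main result and structure of the article}
\begin{definition}\label{def:family}
Let $\bk_1,\bk_2\in\Lambda'$ be linearly independent. A \emph{wave family with modes $\bk_1,\bk_2$} is a family of solutions of \eqref{eq:beltrami}--\eqref{eq:dynamic}, real analytic in $\bt=(t_1,t_2)$ near $0$ in the spaces of Section~\ref{sec:spaces}, with the following properties. At $\bt=0$ it is a laminar flow, from which it is said to \emph{issue}. The profiles satisfy
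\[
\eta_j=t_1\hat\eta_j(\bk_1)\cos(\bk_1\cdot\bx')+t_2\hat\eta_j(\bk_2)\cos(\bk_2\cdot\bx')+\mathcal O(|\bt|^2),
\]
where all $2n$ numbers $\hat\eta_j(\bk_i)$ are non-zero. For $t_1t_2\neq0$ the period lattice is the dual of $\Z\bk_1+\Z\bk_2$. In particular, it is $\Lambda$ when $\bk_1,\bk_2$ is a basis of $\Lambda'$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n$, $\bm\sigma$, $\bm\rho$, $\bm\alpha$, $\bm d$ and $\Lambda$ be arbitrary. For infinitely many bases $\bk_1,\bk_2$ of $\Lambda'$ there is a wave family with modes $\bk_1,\bk_2$.
\end{theorem}

As far as we know, this is new even for one irrotational layer. The next theorem describes which bases and laminar flows can be used. Call $\bk\in\Lambda'\setminus\{0\}$ \emph{resonant in layer $j\leq m$} if
\[
\alpha_j^2-k^2=(\pi l/h_j)^2\quad\text{for some integer }l\geq1,
\]
and \emph{resonant} if this happens in some layer. There are finitely many resonant vectors, and the non-resonance condition of \cite{Seth} forbids them all. We call the problem \emph{totally resonant} if $m=n+1$ and some vector is resonant in all $n+1$ layers at once.

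\begin{theorem}\label{thm:fine}\leavevmode
\begin{itemize}
\item[(i)] If $n=1$ and the problem is not totally resonant, then for infinitely many bases of $\Lambda'$ a wave family issues from a continuous laminar flow.
\item[(ii)] If $n\geq2$ and the problem is not totally resonant, then for infinitely many bases there is a continuous laminar flow which is a limit of laminar flows from which wave families with these modes issue.
\item[(iii)] If $n\geq2$ and no vector is resonant, then a wave family exists for all but finitely many bases. It exists for every basis if also $|\alpha_1|h_1\leq\pi/2$.
\item[(iv)] Let $n\geq2$, and fix $\bm\sigma,\bm\rho,\bm d$ and any basis. If $|\bm\alpha|$ is small enough, there are at least $n^2$ continuous laminar flows as in \textup{(ii)}.
\item[(v)] For all parameters there are linearly independent $\bk_1,\bk_2\in\Lambda'$, not necessarily a basis, for which a wave family issues from a continuous laminar flow.
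\end{itemize}
\end{theorem}

Each of these families extends to global curves of three-dimensional waves. Such a curve either closes up, or along it the slope or the velocity becomes unbounded or a layer pinches off (Theorem~\ref{thm:global}).

The bases in (i) and (ii) consist of long vectors. For $n=1$ the basis cannot always be prescribed. For $n\geq2$ we do not prove that one can always have both a basis and an exactly continuous laminar flow. Section~\ref{sec:limits} shows that this cannot be achieved by bifurcation from a two-dimensional kernel with transversality.

Sections~\ref{sec:spaces} and~\ref{sec:flat} set up the problem on fixed domains, and Section~\ref{sec:linear} treats its linearisation. In Section~\ref{sec:exist} we prove local and global existence under an algebraic assumption, by methods adapted from \cite{Seth} and \cite{HTW}. The main work is in Section~\ref{sec:assumption}, where the assumption is verified. Two quoted theorems are stated in Appendix~\ref{sec:appendix}.

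\subsection{Trivial solutions}\label{sec:trivial}
For $\bc=(\bc_1,\dots,\bc_m)\in(\R^2)^m$, let $\bU^{(j)}(z)$ be the horizontal vector obtained by rotating $\bc_j$ through the angle $\alpha_j(d_j-z)$. Together with $\bet=0$ these fields solve \eqref{eq:beltrami}--\eqref{eq:dynamic}. We call this solution the \emph{laminar flow} $\bc$. If no $\bc_j$ vanishes, we can write
\begin{equation}\label{eq:shape}
\bc_j=r\,r_j\,\be(\theta+\theta_j),\qquad r,r_j>0,\quad r_1=1,\quad\theta_1=0.
\end{equation}
The $2m-2$ numbers $(r_j,\theta_j)_{j\geq2}$ form the \emph{shape} of the flow. A laminar flow is \emph{continuous} if $\bU^{(j)}(d_j)=\bU^{(j+1)}(d_j)$ for $j<m$. The continuous flows form a plane parametrised by $\bc_1$. The non-zero ones have the shape $r_j=1$, $\theta_j=-(\alpha_2h_2+\dots+\alpha_jh_j)$.

\begin{remark}\label{rem:rest}
Our proofs use only that $g_j$, $\sigma_j$ and $\rho_1,\dots,\rho_m$ are positive, and not the relation between $g_j$ and the densities. In the totally resonant case we may put $\bu^{(n+1)}=0$. What remains is the problem with $m=n$ and the same $g_j$, which is never totally resonant. Thus Theorem~\ref{thm:main} follows from parts (i) and (ii) of Theorem~\ref{thm:fine}.
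\end{remark}

\section{Functional analytic setting}\label{sec:spaces}
Fix $\delta\in(0,1)$ and let $S_j=\R^2\times[d_{j-1},d_j]$. All functions are $\Lambda$-periodic, $\langle\cdot\rangle$ is the mean over a period, and the subscript $h$ denotes the horizontal part of a vector. A vector field is \emph{symmetric} if its horizontal part is even in $\bx'$ and its vertical part is odd. Let
\begin{align*}
\mathfrak X_j&=\{\bv\in C^{1,\delta}(S_j)\text{ symmetric}:\nabla\cdot\bv=0,\ v_3=0\text{ on }\partial S_j\},\\
\mathfrak V_j&=\{\bm w\in C^{0,\delta}(S_j)\text{ symmetric}:\nabla\cdot\bm w=0\text{ as a distribution}\}.
\end{align*}
Let $\mathfrak Y$ and $\mathfrak W$ consist of the even functions of mean zero in $C^{2,\delta}(\R^2;\R^n)$ and $C^{0,\delta}(\R^2;\R^n)$, respectively. We write $h(\bet)$ for the minimum of $h_j+\eta_j-\eta_{j-1}$ over $\bx'$ and over all layers of positive density, including a top layer at rest. The profile $\bet\in\mathfrak Y$ is \emph{admissible} if $h(\bet)>0$.

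In each space, \emph{mode $\bk$} means the subspace of functions whose Fourier series in $\bx'$ is supported in $\{\pm\bk\}$. The projections onto the modes are bounded.

\section{Flattening}\label{sec:flat}
We use the change of variables of \cite{LSW,Seth}. For admissible $\bet$, let $\Phi_j:S_j\to\overline{\Omega}_j$ be the map that fixes $\bx'$ and is affine and increasing in $z$. Put
\[
J_j=\det D\Phi_j,\qquad G_j=J_j^{-1}(D\Phi_j)^TD\Phi_j,\qquad \bv^{(j)}=J_j(D\Phi_j)^{-1}\,\bu^{(j)}\circ\Phi_j.
\]
For symmetric fields, \eqref{eq:beltrami} says that $\bv^{(j)}\in\mathfrak X_j$ and $\nabla\times(G_j\bv^{(j)})=\alpha_j\bv^{(j)}$. Moreover, $|\bu^{(j)}|^2\circ\Phi_j=J_j^{-1}\bv^{(j)}\cdot G_j\bv^{(j)}$. Let $B_j$ be the left-hand side of \eqref{eq:dynamic} in these variables, and define
\begin{align*}
\mathcal C_j(\bet)\bv&=\big(\nabla\times(G_j\bv),\ \langle (G_j\bv)_h|_{z=d_j}\rangle\big),\\
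F(\bv,\bet,\bc)&=\Big(\big(\mathcal C_j(\bet)\bv^{(j)}-(\alpha_j\bv^{(j)},\bc_j)\big)_{j\leq m},\ \big(B_j-\langle B_j\rangle\big)_{j\leq n}\Big).
\end{align*}
The map $F$ is real analytic from the admissible part of $\prod_j\mathfrak X_j\times\mathfrak Y\times\R^{2m}$ to $\prod_j(\mathfrak V_j\times\R^2)\times\mathfrak W$. Its zeros solve \eqref{eq:beltrami}--\eqref{eq:dynamic}, and $F(\bU,0,\bc)=0$ for every laminar flow. As in \cite{HTW}, we do not eliminate the velocity. Prescribing its mean tangential part, rather than its integral, avoids any condition on $\alpha_jh_j$.

\begin{lemma}\label{lem:divcurl}
For admissible $\bet$, the operator $\mathcal C_j(\bet):\mathfrak X_j\to\mathfrak V_j\times\R^2$ is an isomorphism. If $\mathcal C_j(\bet)\bv=(\bm w,\bc_j)$ and $0<\beta<1$, then
\[
\|\bv\|_{C^{0,\beta}}\leq C_1(\|\bm w\|_{C^0}+|\bc_j|),\qquad \|\bv\|_{C^{1,\delta}}\leq C_2(\|\bm w\|_{C^{0,\delta}}+|\bc_j|).
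\]
Here $C_1$ is controlled by $\|\bet\|_{C^{1,\beta}}+1/h(\bet)$, and $C_2$ by $\|\bet\|_{C^{2,\delta}}+1/h(\bet)$. Furthermore, $D_{(\bv,\bet)}F$ is everywhere Fredholm of index zero.
\end{lemma}
\begin{proof}
Solve $\Delta\bm\Psi=-\bm w$ with $\Psi_1=\Psi_2=\partial_z\Psi_3=0$ on $\partial S_j$ and $\bm\Psi$ symmetric. This is possible since $w_3$ is odd. The function $\nabla\cdot\bm\Psi$ is harmonic and vanishes on the boundary, so $\nabla\times\nabla\times\bm\Psi=\bm w$. Add a horizontal constant to $\nabla\times\bm\Psi$ to obtain a field $\bm a$ with $\langle\bm a_h|_{z=d_j}\rangle=\bc_j$.

The equation $\mathcal C_j(\bet)\bv=(\bm w,\bc_j)$ holds precisely when $G_j\bv=\bm a+\nabla p$ with $p$ periodic. The conditions $\nabla\cdot\bv=0$ and $v_3|_{\partial S_j}=0$ form a conormal problem for $p$ with coefficient matrix $G_j^{-1}$. It has a unique solution of mean zero, which is odd. The two estimates follow from the $W^{2,q}$ and Schauder estimates for $\bm\Psi$ and the Schauder estimates for the conormal problem \cite{GT,Lie}.

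The term $\alpha_j\bv^{(j)}$ and the first three terms of \eqref{eq:dynamic} take values in $C^{1,\delta}$, so their derivatives are compact. The rest of $D_{(\bv,\bet)}F$ is block triangular. Its diagonal blocks are the $\mathcal C_j(\bet)$ and the linearised curvature operators. The latter are elliptic and in divergence form, and so give an isomorphism $\mathfrak Y\to\mathfrak W$.
\end{proof}

\section{The linearised problem}\label{sec:linear}
Let $L(\bc)=D_{(\bv,\bet)}F(\bU,0,\bc)$. Its coefficients do not depend on $\bx'$, so it commutes with the projections onto the modes. For $\bk\neq0$ put
\[
X_j(z)=\bU^{(j)}(z)\cdot\bk/k,\qquad Y_j(z)=\bU^{(j)}(z)\cdot\bk^\perp/k,\qquad \Sigma_j=g_j+\sigma_jk^2.
\]
The superscripts $-$ and $+$ on $X_j,Y_j$ denote the values at $d_{j-1}$ and $d_j$. Consider the following system for $\bxi\in\R^n$ and functions $w_1,\dots,w_m$, where $\xi_0=\xi_{n+1}=0$:
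\begin{gather}
w_j''=(k^2-\alpha_j^2)w_j,\qquad w_j(d_{j-1})=X_j^-\xi_{j-1},\qquad w_j(d_j)=X_j^+\xi_j,\label{eq:ode}\\
\Sigma_j\xi_j=\big[\rho_j(X_jw_j'-\alpha_jY_jw_j)-\rho_{j+1}(X_{j+1}w_{j+1}'-\alpha_{j+1}Y_{j+1}w_{j+1})\big]_{z=d_j}.\label{eq:jump}
\end{gather}
We say that $\bk$ is \emph{critical at $\bc$} if this system has a non-zero solution. It amounts to $2m+n$ linear equations in $2m+n$ unknowns. Hence $\bk$ is critical exactly on the zero set of a polynomial in $\bc$.

If $\bk$ is not resonant, then \eqref{eq:ode} determines $w_j$ from $\bxi$, and \eqref{eq:jump} becomes $A(\bc,\bk)\bxi=0$. The matrix $A$ is symmetric and tridiagonal, with
\begin{equation}\label{eq:A}
\begin{aligned}
A_{jj}&=\Sigma_j-\rho_jX_j^+(\kappa_jX_j^+-\alpha_jY_j^+)-\rho_{j+1}X_{j+1}^-(\kappa_{j+1}X_{j+1}^-+\alpha_{j+1}Y_{j+1}^-),\\
A_{j,j+1}&=\rho_{j+1}s_{j+1}X_{j+1}^-X_{j+1}^+.
\end{aligned}
\end{equation}
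Here $\nu_j^2=k^2-\alpha_j^2$, $\kappa_j(k)=\nu_j\coth(\nu_jh_j)$ and $s_j(k)=\nu_j/\sinh(\nu_jh_j)\neq0$. For continuous flows this is the matrix found in \cite{Seth}. With $\Sigma=\operatorname{diag}(\Sigma_j)$, we write
\[
f_{\bk}(\bc)=\det A(\bc,\bk),\qquad M(\bc,\bk)=I-\Sigma^{-1/2}A(\bc,\bk)\Sigma^{-1/2}.
\]
The entries of $M$ are quadratic forms in $\bc$ whose coefficients are $\mathcal O(1/k)$ as $k\to\infty$.

\begin{lemma}\label{lem:linear}
The operator $L(\bc)$ is injective on mode $0$. Its kernel in mode $\bk\neq0$ corresponds to the solutions of \eqref{eq:ode}--\eqref{eq:jump}, with profile $\bxi\cos(\bk\cdot\bx')$. If $\bk$ is not resonant, the velocity block of $L(\bc)$ is invertible on mode $\bk$, and its Schur complement is $A(\bc,\bk)$.
\end{lemma}
\begin{proof}
Let $(\dot\bv,\dot\bet)$ be a variation. The field $\bU^{(j)}$ is a Beltrami field of constant length in all of $\R^3$. Subtract from $\dot\bv^{(j)}$ the derivative, in the direction $\dot\bet$, of the flattened version of this field, and call the result $\bm W^{(j)}$. The linearised equations become
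\[
\nabla\times\bm W^{(j)}=\alpha_j\bm W^{(j)},\qquad\nabla\cdot\bm W^{(j)}=0,\qquad\langle\bm W_h^{(j)}|_{z=d_j}\rangle=0,
\]
with $W_3^{(j)}=\bU^{(j)}\cdot\nabla\dot\eta_l$ on $z=d_l$ for $l=j-1,j$, and
\[
\rho_j\bU^{(j)}\cdot\bm W^{(j)}-\rho_{j+1}\bU^{(j+1)}\cdot\bm W^{(j+1)}+g_j\dot\eta_j-\sigma_j\Delta\dot\eta_j=\text{const}\quad\text{on }z=d_j.
\]
In mode $0$ we have $\dot\bet=0$, and $\bm W^{(j)}$ is a laminar field vanishing at $d_j$, hence zero. In mode $\bk\neq0$, write $W_3^{(j)}=-kw_j(z)\sin(\bk\cdot\bx')$. The divergence and the vertical component of the curl give
\[
\bm W_h^{(j)}=k^{-1}(-w_j'\bk+\alpha_jw_j\bk^\perp)\cos(\bk\cdot\bx'),
\]
and the remaining equations are \eqref{eq:ode}--\eqref{eq:jump}. The velocity block has index zero on mode $\bk$ by Lemma~\ref{lem:divcurl}. It is injective when $\bk$ is not resonant, and eliminating the velocity leaves $A(\bc,\bk)\bxi$.
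\end{proof}

For a continuous flow, multiply the right-hand side of \eqref{eq:jump} by $\xi_j$ and sum over $j$. By \eqref{eq:ode} the result is
\begin{equation}\label{eq:energy}
E=\sum_{j=1}^m\rho_j\int_{d_{j-1}}^{d_j}\big(w_j'^2+\nu_j^2w_j^2\big)\,dz-\sum_{j=1}^n(\rho_j\alpha_j-\rho_{j+1}\alpha_{j+1})X_j^+Y_j^+\xi_j^2.
\end{equation}
If $\bk$ is not resonant, then $E=\bxi\cdot(\Sigma-A)\bxi$. The next lemma disposes of short wave vectors, including the resonant ones.

\begin{lemma}\label{lem:short}
Suppose that the problem is not totally resonant, and let $R>0$. If $\bk_1$ is long enough, there are only finitely many continuous flows at which $f_{\bk_1}=0$ and some $\bk\in\Lambda'$ with $0<k\leq R$ is critical.
\end{lemma}
\begin{proof}
We first show that a given $\bk\neq0$ is not critical at every continuous flow. Fix $\theta$ so that no $X_j^+$ vanishes, and let $r>0$ be small. On solutions of $w''=\nu_j^2w$, the symmetric form $\int(w'\tilde w'+\nu_j^2w\tilde w)\,dz=[w\tilde w']$ vanishes when either argument has zero boundary values. It therefore depends only on the boundary values. A solution of \eqref{eq:ode}--\eqref{eq:jump} thus satisfies $\bxi\cdot\Sigma\bxi=E\leq Cr^2|\bxi|^2$, so $\bxi=0$.

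Now each $w_j$ vanishes at both ends of its interval, and $\rho_jw_j'(d_j)=\rho_{j+1}w_{j+1}'(d_j)$. Hence all $w_j$ vanish if one does. One does vanish, because either $\bk$ is not resonant in some layer, or $m=n$ and $w_n'(d_n)=0$.

It follows that the continuous flows at which some vector of length at most $R$ is critical are the zeros of a non-zero polynomial $p$ in two variables. Choose a complex zero of each irreducible factor of $p$. At these finitely many points $M(\bc,\bk_1)\to0$ as $k_1\to\infty$, so $f_{\bk_1}\neq0$ there for long $\bk_1$. Then $p$ and $f_{\bk_1}$ have no common factor on the plane of continuous flows, and B\'ezout's theorem applies.
\end{proof}

\section{Existence result}\label{sec:exist}
\begin{assumption}\label{ass}
The vectors $\bk_1,\bk_2$ form a basis of $\Lambda'$ and are not resonant. At the laminar flow $\bc^*$:
\begin{itemize}
\item[(i)] $A(\bc^*,\bk_i)\bxi_i=0$ for $i=1,2$, for some vectors $\bxi_i$ with no zero entry;
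\item[(ii)] the differentials $df_{\bk_1}$ and $df_{\bk_2}$ are linearly independent;
\item[(iii)] no $\bk\in\Lambda'\setminus\{0,\pm\bk_1,\pm\bk_2\}$ is critical.
\end{itemize}
\end{assumption}
We call such a flow \emph{simple} for $\bk_1,\bk_2$. By (ii) the adjugate of $A(\bc^*,\bk_i)$ is non-zero. So the kernel is spanned by $\bxi_i$, and $df_{\bk_i}$ is a non-zero multiple of $\bxi_i\cdot(dA)\bxi_i$. The following theorem is proved by the argument of \cite[Theorem A.1]{Seth}.

\begin{theorem}\label{thm:local}
If $\bc^*$ is simple for $\bk_1,\bk_2$, then a wave family with these modes issues from $\bc^*$.
\end{theorem}
\begin{proof}
Choose a plane $\Pi\subset\R^{2m}$ on which the two differentials are independent. For $\btau\in\Pi$ and $\bc=\bc^*+\btau$, put $x=(\bv-\bU,\bet)$ and $\mathcal F(x,\btau)=F(\bv,\bet,\bc)$. Then $\mathcal F(0,\btau)=0$.

By Lemma~\ref{lem:linear}, the kernel of $L=L(\bc^*)$ is spanned by two elements $x_i$ with profiles $\bxi_i\cos(\bk_i\cdot\bx')$, which we normalise in $L^2$. In mode $\bk_i$ the range of $L$ is the kernel of one functional $\pi_i$. Extend $\pi_i$ by composing it with the projection onto that mode. Since $L$ has index zero, its range is $\ker\pi_1\cap\ker\pi_2$. Block elimination in mode $\bk_i$ gives
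\begin{equation}\label{eq:transversal}
\pi_i\big(DL(\bc^*)[\btau]x_i\big)=C_i\,df_{\bk_i}(\btau),\qquad C_i\neq0.
\end{equation}

Write $x=t_1x_1+t_2x_2+y$, where the profile of $y$ is orthogonal to those of $x_1$ and $x_2$. Project $\mathcal F=0$ onto the range of $L$ along two vectors in the modes $\bk_1,\bk_2$. The projected equation has a locally unique analytic solution $y(\bt,\btau)=\mathcal O(|\bt|^2+|\bt||\btau|)$. It remains to solve $\pi_1\mathcal F=\pi_2\mathcal F=0$.

The map $\mathcal F$ preserves the class of functions of $\bk_2\cdot\bx'$ and $z$ alone, and the same reduction can be carried out in this class. By uniqueness, $\pi_1\mathcal F=0$ when $t_1=0$. The same holds with the indices exchanged, so $\pi_i\mathcal F=t_iH_i(\bt,\btau)$ with $H_i$ analytic. We have $H_i(0,0)=0$, and $D_{\btau}H_i(0,0)$ is given by \eqref{eq:transversal}. The implicit function theorem solves $H_1=H_2=0$ for an analytic function $\btau(\bt)=\mathcal O(|\bt|)$.

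If $t_1t_2\neq0$, the Fourier coefficients of $\bet$ at $\bk_1$ and $\bk_2$ are non-zero. Every period $\bm\lambda$ then satisfies $\bk_i\cdot\bm\lambda\in2\pi\Z$, and so lies in $\Lambda$.
\end{proof}

For the global continuation we use the amplitude as parameter, as is done for one layer in \cite{HTW}. We impose a quadratic constraint that no two-dimensional wave can satisfy. Let $\mathcal P$ be the projection onto the Fourier modes in $\Z\bk_1$.

\begin{theorem}\label{thm:global}
Let $\bc^*$ be simple and let $\omega_1,\omega_2>0$. There is a continuous curve $s\mapsto(\bu(s),\bet(s))$, $s\in\R$, of solutions of \eqref{eq:beltrami}--\eqref{eq:dynamic}. It contains an arc of the family in Theorem~\ref{thm:local}, has a real analytic reparametrisation near each point, and satisfies the following.
\begin{itemize}
\item[(i)] Along the curve, $\omega_2\|\mathcal P\bet\|_{L^2}=\omega_1\|(I-\mathcal P)\bet\|_{L^2}$. In particular, $\bet$ is either zero or not constant in any direction.
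\item[(ii)] Outside a discrete set of values of $s$, the period lattice is exactly $\Lambda$.
\item[(iii)] Either the curve is periodic for $s>0$, or
\begin{equation}\label{eq:blowup}
\sup|\bu(s)|+\sup|\nabla\bet(s)|+\frac1{h(\bet(s))}\to\infty\qquad\text{as }s\to\infty.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:CWW} to
\[
\mathcal G(x,\btau,a)=\big(\mathcal F(x,\btau),\ \|\mathcal P\bet\|_{L^2}^2-a^2\omega_1^2,\ \|(I-\mathcal P)\bet\|_{L^2}^2-a^2\omega_2^2\big).
\]
By Lemma~\ref{lem:divcurl}, $D_{(x,\btau)}\mathcal G$ is Fredholm of index zero.

Substitute $x=a\tilde x$ and divide the three components by $a$, $a^2$ and $a^2$. The resulting map is analytic and vanishes at $\tilde x=\omega_1x_1+\omega_2x_2$, $\btau=0$, $a=0$. Let $(\dot x,\dot\btau)$ be in the kernel of its derivative with respect to $(\tilde x,\btau)$ there. Applying $\pi_i$ to the first component and using \eqref{eq:transversal} gives $\dot\btau=0$. Then $\dot x\in\ker L$, and the last two components give $\dot x=0$. The derivative is therefore invertible. For small $a\neq0$ we obtain zeros of $\mathcal G$ at which $D_{(x,\btau)}\mathcal G$ is invertible. They have $t_i=a\omega_i+\mathcal O(a^2)\neq0$, so they solve $H_1=H_2=0$ and belong to the local family.

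Next consider a set of zeros of $\mathcal G$ on which the quantity in \eqref{eq:blowup} is bounded. Then $\bc$ and $a$ are bounded, and so is $Q_j$, as one sees by averaging \eqref{eq:dynamic}. Thus \eqref{eq:dynamic} is a uniformly elliptic equation for $\eta_j$ in two variables with bounded right-hand side. By \cite[Theorem 12.4]{GT}, $\bet$ is bounded in $C^{1,\beta}$ for some $\beta>0$. Using Lemma~\ref{lem:divcurl} and Schauder estimates for \eqref{eq:dynamic} in turn, we obtain bounds for
\[
\bv\in C^{0,\beta},\quad\bet\in C^{2,\beta},\quad\bv\in C^{0,\delta},\quad\bet\in C^{2,\delta},\quad\bv\in C^{1,\delta},\quad\bet\in C^{3,\delta}.
\]
Any sequence in the set therefore has a subsequence along which $\bet$ converges in $C^{2,\delta}$, $\bv$ converges in $C^{0,\delta}$, and $\bc,a$ converge. Then $\bv^{(j)}=\mathcal C_j(\bet)^{-1}(\alpha_j\bv^{(j)},\bc_j)$ converges in $C^{1,\delta}$. This proves the compactness needed in Theorem~\ref{thm:CWW}. It also shows that blow-up in the sense of that theorem implies \eqref{eq:blowup}.

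Part (i) follows from $\mathcal G=0$. The Fourier coefficients of $\bet$ at $\bk_1$ and $\bk_2$ are analytic in the local parameters and non-zero on the initial arc. Their zeros are therefore isolated, which gives (ii).
\end{proof}

\section{On Assumption \ref{ass}}\label{sec:assumption}
It remains to find simple flows. Given a primitive vector $\bk_1\in\Lambda'$, choose $\bk_0$ so that $\bk_1,\bk_0$ is a basis with $\bk_1^\perp\cdot\bk_0>0$, and set
\begin{equation}\label{eq:k2}
\bk_2(\ell)=\bk_0+\ell\bk_1,\qquad \ell\in\R.
\end{equation}
For integer $\ell$, the pair $\bk_1,\bk_2(\ell)$ is a basis. As $\ell\to\infty$, the angle $\gamma_2-\gamma_1$ is positive and of order $1/\ell$.

\subsection{The case $n=1$}
In this subsection all laminar flows are continuous, and we write $\bc$ for $\bc_1$. The matrix $M$ is a single quadratic form,
\[
M_{\bk}(\bc)=\frac{K(k^2)(\bc\cdot\bk)^2-D(\bc\cdot\bk)(\bc\cdot\bk^\perp)}{k^2\Sigma(k)},\qquad K(k^2)=\sum_{j=1}^m\rho_j\kappa_j(k),\quad D=\rho_1\alpha_1-\rho_2\alpha_2.
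\]
A non-resonant $\bk$ is critical when $M_{\bk}(\bc)=1$. As a function of $k^2$, each $\kappa_j$ is meromorphic in $\mathbb C$. It has simple poles with negative residues at $\alpha_j^2-(\pi l/h_j)^2$, $l\geq1$. Hence \emph{$K$ has infinitely many poles, all simple}.

Fix $R>\max_j|\alpha_j|$ so large that the trace $K/\Sigma$ of $M_{\bk}$ is positive and strictly decreasing for $k>R$. Forms $M_{\bk}$ with the same $k$ are rotations of each other, and none is a multiple of $|\bc|^2$. Therefore
\begin{equation}\label{eq:injective}
M_{\bk}=M_{\bk'},\quad k,k'>R\qquad\Longrightarrow\qquad\bk'=\pm\bk.
\end{equation}

Let $k_1>R$. We claim that for all real $\ell$ larger than some $\ell_0$ there is a flow $\bc(\ell)$ with
\begin{equation}\label{eq:crossing}
M_{\bk_1}(\bc(\ell))=M_{\bk_2(\ell)}(\bc(\ell))=1,\qquad|\bc(\ell)|^2=\mathcal O(\ell^3),
\end{equation}
at which the two forms have independent gradients. If $D=0$, solve the linear equations $\bc\cdot\be(\gamma_i)=(\Sigma(k_i)/K(k_i^2))^{1/2}$. If $D\neq0$, then $M_{\bk_1}(\be(\theta))$ has a simple zero $\theta_\infty$ with $\be(\theta_\infty)\cdot\bk_1\neq0$. The form $\ell M_{\bk_2(\ell)}$ converges to a positive multiple of $(\bc\cdot\bk_1)^2$. So $(M_{\bk_1}-M_{\bk_2(\ell)})(\be(\theta))$ has a unique zero near $\theta_\infty$, which is simple, and the common value of the two forms there is positive and of order $1/\ell$. Scaling gives $\bc(\ell)$. The gradients are independent, since that of the difference is non-zero and orthogonal to $\bc(\ell)$, while that of $M_{\bk_1}$ is not orthogonal to it.

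The unwanted long critical vectors are the integer points of
\[
Z=\big\{(\ell,p_1,p_2):\ \ell>\ell_0,\ \bk=p_1\bk_1+p_2\bk_0,\ k>R,\ \bk\neq\pm\bk_1,\pm\bk_2(\ell),\ M_{\bk}(\bc(\ell))=1\big\}.
\]
This subset of $\R^3$ is definable in the real exponential field, because the $\nu_j$ are real for $k>R$. Following the general strategy of Pila and Zannier \cite{PZ}, we show that it has few integer points by ruling out algebraic arcs.

\begin{lemma}\label{lem:noarc}
The set $Z$ contains no semialgebraic set of positive dimension.
\end{lemma}
\begin{proof}
Otherwise $Z$ contains a real analytic arc of an algebraic curve.

Suppose first that $\ell$ is constant on the arc. Then $\bk$ runs along an algebraic arc on which $M_{\bk}(\bc)=1$ for a fixed $\bc$. In particular, $\bc\cdot\bk\neq0$ there. If $k$ is not constant, solving for $K$ shows that $K$ is an algebraic function, although it has infinitely many poles. If $k$ is constant, the equation holds on the whole circle by analyticity, which is false where $\bk\perp\bc$.

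We may therefore assume that the arc is given by an algebraic function $\bk_3(\ell)$ on an interval $I$. Let $\mathbb K$ be the field generated over $\mathbb C$ by $\ell$ and the components of $\bk_3$. Remove the poles of these three functions from the compact Riemann surface of $\mathbb K$, and let $\mathbb M\supset\mathbb K$ be the field of meromorphic functions on what remains. With $k_i^2=\bk_i\cdot\bk_i$, the binary quadratic forms
\[
P_2=M_{\bk_2}-M_{\bk_1},\qquad P_3=M_{\bk_3}-M_{\bk_1}
\]
have coefficients in $\mathbb M$. For $\ell\in I$ both vanish at $\bc(\ell)\neq0$, so their resultant is zero in $\mathbb M$.

The determinant of $P_2$ is
\[
-\frac{M_{\bk_1}(\bk_2^\perp)}{k_2^2\Sigma(k_2)}\,K(k_2^2)+\text{a rational function of }\ell.
\]
The coefficient of $K(k_2^2)$ is a non-zero rational function. The determinant thus has infinitely many simple poles in the $\ell$-plane. All but finitely many lift to simple poles on the Riemann surface. Hence the discriminant of $P_2$ is not a square in $\mathbb M$, and $P_2$ is irreducible over $\mathbb M$. It follows that
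\begin{equation}\label{eq:proportional}
P_3=\lambda P_2,\qquad\lambda\in\mathbb M.
\end{equation}
By \eqref{eq:injective} and the definition of $Z$, the function $\lambda$ is neither $0$ nor $1$.

Put $\omega=\bk_2^\perp\cdot\bk_3\in\mathbb K$. If $\omega=0$, evaluating \eqref{eq:proportional} at $\bk_2^\perp$ gives $\lambda=1$. So $\omega\neq0$. Evaluation at $\bk_3^\perp$ gives
\[
-M_{\bk_1}(\bk_3^\perp)=\lambda\Big(\frac{\omega^2K(k_2^2)}{k_2^2\Sigma(k_2)}+\text{an element of }\mathbb K\Big).
\]
The left-hand side lies in $\mathbb K$ and the bracket does not. Since $\lambda\neq0$, we conclude that $\lambda\notin\mathbb K$ and $M_{\bk_1}(\bk_3^\perp)\neq0$.

Finally, evaluate the symmetric bilinear forms associated with \eqref{eq:proportional} on the pair $(\bk_2^\perp,\bk_3^\perp)$. The terms with $K(k_2^2)$ and $K(k_3^2)$ drop out. If $b\in\mathbb K$ denotes the value of the bilinear form of $M_{\bk_1}$, we get
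\[
-\frac{D\omega}{2\Sigma(k_3)}-b=\lambda\Big(\frac{D\omega}{2\Sigma(k_2)}-b\Big).
\]
As $\lambda\notin\mathbb K$, the left-hand side and the bracket both vanish. Since $\Sigma>0$ on $I$, this forces $D=0$ and $b=0$. But for $D=0$ the form $M_{\bk_1}$ has rank one, so $b^2=M_{\bk_1}(\bk_2^\perp)M_{\bk_1}(\bk_3^\perp)\neq0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:n1}
Let $n=1$ and suppose that the problem is not totally resonant. Let $\bk_1$ be primitive and long enough, and let $\varepsilon>0$. For all integers $\ell\in(\ell_0,N]$, with $\mathcal O(N^\varepsilon)$ exceptions, the continuous flow $\bc(\ell)$ is simple for $\bk_1,\bk_2(\ell)$.
\end{proposition}
\begin{proof}
Parts (i) and (ii) of Assumption~\ref{ass} hold by construction. Since $M_{\bk_2(\ell)}\to0$, we have $|\bc(\ell)|\to\infty$. By Lemma~\ref{lem:short}, no vector of length at most $R$ is critical at $\bc(\ell)$ for large $\ell$. A longer critical vector satisfies $1\leq C|\bc(\ell)|^2/k$, so $k=\mathcal O(\ell^3)$ by \eqref{eq:crossing}. Each large exceptional $\ell\leq N$ thus gives an integer point of $Z$ of norm $\mathcal O(N^3)$. By Lemma~\ref{lem:noarc} and Theorem~\ref{thm:PW}, there are $\mathcal O(N^\varepsilon)$ such points.
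\end{proof}
Together with Theorem~\ref{thm:local}, this proves Theorem~\ref{thm:fine}(i).

\subsection{The case $n\geq2$}
We now use all laminar flows, and write $\bc=(\bc_1,\bc')$. The velocity $\bc_1$ enters \eqref{eq:A} only in the entry $A_{11}$, through the quadratic form
\[
q_{\bk}(\bc_1)=\rho_1X_1^+(\kappa_1X_1^+-\alpha_1Y_1^+).
\]
Let $\Delta_{\bk}(\bc')$ be the minor of $A$ obtained by deleting the first row and column. It is a polynomial with $\Delta_{\bk}(0)>0$. Where it does not vanish,
\begin{equation}\label{eq:schur}
f_{\bk}(\bc)=\Delta_{\bk}(\bc')\big(\phi_{\bk}(\bc')-q_{\bk}(\bc_1)\big),\qquad\phi_{\bk}(\bc')=f_{\bk}(0,\bc')/\Delta_{\bk}(\bc').
\end{equation}
Any three binary quadratic forms satisfy a non-trivial homogeneous quadratic relation, since their six products lie in the five-dimensional space of quartics. The key fact is that three of the rational functions $\phi_{\bk}$ do not.

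\begin{lemma}\label{lem:relation}
Let $\bk_1,\bk_2,\bk_3$ be non-zero, non-resonant and distinct up to sign, with $\bk_1,\bk_2$ linearly independent.
\begin{itemize}
\item[(i)] There is a point near which $\phi_{\bk_2}$ is bounded, while $\phi_{\bk_1}$ is unbounded above and below.
\item[(ii)] No non-zero real quadratic form vanishes identically on $(\phi_{\bk_1},\phi_{\bk_2},\phi_{\bk_3})$.
\end{itemize}
Both statements hold for the restrictions to the plane $\bc_3=\dots=\bc_m=0$.
\end{lemma}
\begin{proof}
We work on this plane and drop the index $2$ from $\rho,\alpha,h,\kappa,s,X,Y$. An index $i$ now refers to $\bk_i$. For $\bc_1=0$ the only non-zero block of $M(\bc,\bk_i)$ is
\[
M_i=\begin{pmatrix}a_i^-&b_i\\b_i&a_i^+\end{pmatrix},
\]
where, with all quantities evaluated at $\bk_i$,
\[
a_i^-=\frac{\rho X^-(\kappa X^-+\alpha Y^-)}{\Sigma_1},\qquad a_i^+=\frac{\rho X^+(\kappa X^+-\alpha Y^+)}{\Sigma_2},\qquad b_i=-\frac{\rho sX^-X^+}{\sqrt{\Sigma_1\Sigma_2}}.
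\]
These are quadratic forms in $\bc_2$. The function $\psi_i=\phi_{\bk_i}/\Sigma_1(k_i)$ satisfies
\[
\psi_i=1-a_i^--\frac{b_i^2}{1-a_i^+},\qquad\frac1{\psi_i}=\big((I-M_i)^{-1}\big)_{11}.
\]

We begin with two observations. First, $a_i^+=a_j^+$ with $i\neq j$ is possible only if $\alpha=0$ and $\bk_i\parallel\bk_j$. Indeed, if $\alpha\neq0$, comparison of determinants gives $k_i=k_j$. The two indefinite forms then differ by the rotation through $\gamma_i-\gamma_j$, which forces $\bk_i=\pm\bk_j$. If $\alpha=0$, the form $a_i^+$ is a positive multiple of $(\bc_2\cdot\bk_i)^2$.

Second, $a_i^+$ takes positive values. By avoiding finitely many lines, we find a point where $a_i^+=1$, $b_i\neq0$, and $a_j^+\neq1$ for every $j$ with $a_j^+\not\equiv a_i^+$. Near this point $\psi_i$ is unbounded above and below, while those $\psi_j$ are bounded. This proves (i). For (ii), suppose that there is a relation. From here on we use only that the three vectors are not all parallel, so we may renumber them.

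\emph{Case 1: $a_1^+=a_3^+$.} Then $\alpha=0$, and $\psi_1,\psi_3$ depend only on $\bc_2\cdot\bk_1$, whereas $\psi_2$ is a non-constant function of the independent variable $\bc_2\cdot\bk_2$. The coefficient of each power of $\psi_2$ in the relation must vanish. These coefficients are homogeneous in $\psi_1,\psi_3$, so $\psi_1/\psi_3$ is constant, and equal to $1$. The terms of degree two and four give $a_1^-=a_3^-$ and $b_1^2=b_3^2$. However, $a_i^-a_i^+/b_i^2=\cosh^2(k_ih)$. Hence $k_1=k_3$ and $\bk_1=\pm\bk_3$, a contradiction.

\emph{Case 2: the forms $a_i^+$ are distinct.} By the second observation, the relation contains no square $\psi_i^2$. It can thus be written $\sum_i\lambda_i/\psi_i=0$. Evaluation at $0$ gives $\sum_i\lambda_i=0$. No two of the $\psi_i$ are equal, so no $\lambda_i$ vanishes. After renumbering,
\[
\frac1{\psi_3}=\frac p{\psi_1}+\frac{1-p}{\psi_2},\qquad0<p<1.
\]
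Fix $\bc_2$, and let $\mathfrak m_i$ be the spectral measure of $M_i$ with respect to the first coordinate vector. Its moments $(M_i^l)_{11}$ are the homogeneous Taylor terms of $1/\psi_i$. Hence $\mathfrak m_3=p\mathfrak m_1+(1-p)\mathfrak m_2$.

If $b_i\neq0$, the support of $\mathfrak m_i$ consists of the two distinct eigenvalues of $M_i$. So the three matrices have the same trace when $b_1b_2b_3\neq0$, and by continuity for all $\bc_2$. Moreover, $\mathfrak m_i$ has mean $a_i^-$ and variance $b_i^2$. Where $b_3=0$, the measure $\mathfrak m_3$ is a point mass, so all three measures coincide. Thus
\begin{equation}\label{eq:pointmass}
b_3=0\qquad\Longrightarrow\qquad b_i=0\ \text{ and }\ a_i^-=a_3^-,\qquad i=1,2.
\end{equation}

Choose $i$ so that $\bk_i$ is not parallel to $\bk_3$. Write $X^\pm_{(i)},Y^\pm_{(i)}$ for the linear forms belonging to $\bk_i$. By \eqref{eq:pointmass}, the line $X^-_{(3)}=0$ is the line $X^+_{(i)}=0$, and the line $X^+_{(3)}=0$ is the line $X^-_{(i)}=0$. This says that $\gamma_3-\gamma_i\equiv\alpha h\equiv\gamma_i-\gamma_3$ modulo $\pi$. So $\bk_i\perp\bk_3$ and $\alpha h\equiv\pi/2$.

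On the first line $a_3^-=0$ and $Y^-_{(i)}=0$, so \eqref{eq:pointmass} gives $\kappa(k_i)=0$. On the second line we find $\kappa(k_3)=0$ in the same way. Since $\alpha h\equiv\pi/2$, we have $X^-Y^-=-X^+Y^+$. For both vectors the trace is therefore
\[
-\rho\alpha\big(\Sigma_1^{-1}+\Sigma_2^{-1}\big)X^+Y^+.
\]
But $\alpha\neq0$, and $X^+Y^+$ changes sign when $\bk$ is rotated through $\pi/2$. The two traces are then different, a contradiction.
\end{proof}

We call $\bc$ a \emph{crossing} if $f_{\bk_1}(\bc)=f_{\bk_2}(\bc)=0$.

\begin{proposition}\label{prop:generic}
Let $\bk_1,\bk_2$ be a basis of non-resonant vectors such that $q_{\bk_1},q_{\bk_2}$ are linearly independent. There is a countable union $\mathcal N$ of proper algebraic subsets of $\R^{2m-2}$ with the following property. Every crossing with $\bc'\notin\mathcal N$ at which no resonant vector is critical is simple.
\end{proposition}
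\begin{proof}
For every non-resonant $\bk$, include in $\mathcal N$ the zeros of the entries $A_{j,j+1}$ and of the principal minors with indices $j+1,\dots,n$, for $1\leq j<n$. These are non-zero polynomials in $\bc'$. Up to sign, the entries in the first column of the adjugate of $A$ are products of them. This gives Assumption~\ref{ass}(i). It also shows that, for $\bc'\notin\mathcal N$, the equation $f_{\bk}=0$ is equivalent to $q_{\bk}(\bc_1)=\phi_{\bk}(\bc')$.

The Jacobian determinant of $(q_{\bk_1},q_{\bk_2})$ is a non-zero quadratic form. So the critical values of this map lie on at most two lines through the origin. By Lemma~\ref{lem:relation}(i), $(\phi_{\bk_1},\phi_{\bk_2})$ lies on these lines only for $\bc'$ in a proper algebraic set. We add this set to $\mathcal N$, which gives Assumption~\ref{ass}(ii).

Let $\bk_3\neq0,\pm\bk_1,\pm\bk_2$ be non-resonant, and choose a non-zero real quadratic form $P$ with $P(q_{\bk_1},q_{\bk_2},q_{\bk_3})\equiv0$. If $\bk_3$ is critical at the crossing, then $P(\phi_{\bk_1},\phi_{\bk_2},\phi_{\bk_3})=0$ at $\bc'$. By Lemma~\ref{lem:relation}(ii), this confines $\bc'$ to a proper algebraic set. Adding these countably many sets gives Assumption~\ref{ass}(iii).
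\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}\textup{(iii)}]
If $\alpha_1=0$, the forms $q_{\bk_1},q_{\bk_2}$ are independent. If $\alpha_1\neq0$, both have determinant $-\rho_1^2\alpha_1^2/4$, so dependence means $q_{\bk_2}=\pm q_{\bk_1}$. Taking traces gives $\kappa_1(k_2)=\pm\kappa_1(k_1)$. With the plus sign, the forms differ by the rotation through $\gamma_2-\gamma_1\notin\pi\Z$ and cannot be equal. Now $\kappa_1(k)>0$ when $\alpha_1^2-k^2<(\pi/(2h_1))^2$, and $\kappa_1(k)\to\infty$ as $k\to\infty$. The minus sign thus occurs for finitely many bases, and for none if $|\alpha_1|h_1\leq\pi/2$.

For any other basis, it suffices to find a non-empty open set of $\bc'$ for which the equations $q_{\bk_i}(\bc_1)=\phi_{\bk_i}(\bc')$, $i=1,2$, have a real solution. Proposition~\ref{prop:generic} and Theorem~\ref{thm:local} then apply. If $\alpha_1=0$, the range of $(q_{\bk_1},q_{\bk_2})$ contains the positive quadrant, and every small $\bc'$ will do. If $\alpha_1\neq0$, then $q_{\bk_2}$ changes sign across two lines, and $q_{\bk_1}$ does not vanish on both. The range therefore contains an open cone around one half of the first coordinate axis. By Lemma~\ref{lem:relation}(i), $(\phi_{\bk_1},\phi_{\bk_2})$ takes values in this cone.
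\end{proof}

\subsection{Continuous laminar flows}
For $i=1,2$, order the eigenvalues of $M(\bc,\bk_i)$ by size and select one position in each list. Let $\mu_i(\theta)$ be the selected eigenvalue at the continuous flow with $\bc_1=\be(\theta)$. If $\mu_1(\theta)=\mu_2(\theta)>0$, then the continuous flow with $\bc_1=\mu_1(\theta)^{-1/2}\be(\theta)$ is a crossing.

\begin{lemma}\label{lem:approx}
Let $n\geq2$. Let $\bk_1,\bk_2$ be a basis of non-resonant vectors such that $q_{\bk_1},q_{\bk_2}$ have no common zero in $\R^2\setminus\{0\}$. Suppose that $\mu_1-\mu_2$ has strictly opposite signs at the ends of a compact interval. Suppose also that, at each of its zeros in the interval,
\begin{itemize}
\item[(a)] $\mu_1>0$, and none of $X_1^+,\dots,X_n^+$ vanishes for $\bk_1$ or $\bk_2$;
\item[(b)] no resonant vector is critical at the corresponding crossing.
\end{itemize}
Then one of these crossings is a limit of simple flows.
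\end{lemma}
\begin{proof}
Each $q_{\bk_i}$ vanishes on a line, so the two forms are independent. The map $(q_{\bk_1},q_{\bk_2})$ has finite fibres. Indeed, the fibre over $0$ is $\{0\}$. The fibre over $(y_1,y_2)\neq0$ lies on the zero lines of $y_2q_{\bk_1}-y_1q_{\bk_2}$, with at most two points on each.

By \eqref{eq:schur}, the crossings with $\Delta_{\bk_1}\Delta_{\bk_2}\neq0$ and $\bc'\in\mathcal N$ therefore form a countable union of semialgebraic sets of dimension at most $2m-3$. Their shapes \eqref{eq:shape}, where defined, form a null set. Take a sequence of shapes outside this null set which converges to the continuous shape.

For all but finitely many of these shapes, the intermediate value theorem gives an angle in the interval at which the two selected eigenvalues agree. Along a subsequence the angles converge to a zero of $\mu_1-\mu_2$. By (a), scaling gives crossings of the chosen shapes which converge to the corresponding continuous crossing. Eventually all their entries $A_{j,j+1}$ are non-zero, again by (a). The three-term recurrence for tridiagonal determinants then shows that $f_{\bk_i}$ and $\Delta_{\bk_i}$ cannot both vanish. Hence $\Delta_{\bk_1}\Delta_{\bk_2}\neq0$, and so $\bc'\notin\mathcal N$. Condition (b) is open, and Proposition~\ref{prop:generic} applies.
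\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}\textup{(ii)}]
At the continuous flow with $\bc_1=\be(\theta)$, the matrix $\Sigma-A$ depends only on $k$ and $\vartheta=\theta-\gamma$. Denote it by $B(\vartheta,k)$. For $k>\max_j|\alpha_j|$, the function $w_j$ minimises the integral in \eqref{eq:energy} among functions with the same boundary values. In this range $B(\vartheta,k)$ is therefore non-decreasing in $k$ as a quadratic form. Also,
\begin{equation}\label{eq:limitB}
k^{-1}B(\vartheta,k)\to\operatorname{diag}\big((\rho_j+\rho_{j+1})\cos^2(\vartheta+\theta_j)\big)\qquad\text{as }k\to\infty.
\end{equation}
Fix $\vartheta_0$ at which none of these cosines vanishes, and let $\bk_1$ be primitive and long. Then $B(\vartheta_0,k_1)$ is positive definite. Let $(\vartheta_-,\vartheta_+)\ni\vartheta_0$ be the maximal interval on which $B(\cdot,k_1)$ is positive definite. If $\cos(\vartheta+\theta_j)=0$, the $j$th diagonal entry of $B$ vanishes. So the interval is bounded, and none of the cosines vanishes in it.

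Take $\bk_2=\bk_2(\ell)$ as in \eqref{eq:k2}, with $\ell$ a large integer. Let $\mu_1,\mu_2$ be the smallest eigenvalues, and let $\theta\in[\gamma_1+\vartheta_0,\gamma_1+\vartheta_+]$. Since $\gamma_2-\gamma_1$ is small and positive, $\theta-\gamma_2\in(\vartheta_-,\vartheta_+)$. By monotonicity $B(\theta-\gamma_2,k_2)$ is positive definite, so $0<\mu_2\leq C/\ell$ on the whole interval. Thus $\mu_1>\mu_2$ at the left end, while $\mu_1=0<\mu_2$ at the right end. Condition (a) of Lemma~\ref{lem:approx} holds at every zero of $\mu_1-\mu_2$. The crossings have $|\bc_1|^2\geq\ell/C$, so Lemma~\ref{lem:short} gives (b) for large $\ell$.

It remains to exclude a common zero of $q_{\bk_1}$ and $q_{\bk_2}$. This is clear if $\alpha_1=0$. Otherwise the zero lines of $q_{\bk_i}$ have the directions $\gamma_i+\pi/2$ and $\gamma_i+\pi/2-\arctan(\alpha_1/\kappa_1(k_i))$. For large $\ell$ the only possible coincidence is
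\[
\gamma_2-\gamma_1=\arctan\big(\alpha_1/\kappa_1(k_2)\big).
\]
After multiplication by $k_2$, the two sides converge to $\bk_1^\perp\cdot\bk_0/k_1$ and $\alpha_1$. Since $\bk_1^\perp\cdot\bk_0$ is the area of a cell of $\Lambda'$, these limits differ for long $\bk_1$. Lemma~\ref{lem:approx} and Theorem~\ref{thm:local} finish the proof.
\end{proof}
By Remark~\ref{rem:rest}, Theorem~\ref{thm:main} is now proved as well.

\begin{proof}[Proof of Theorem~\ref{thm:fine}\textup{(iv)}]
For $\bm\alpha=0$, formula \eqref{eq:energy} shows that each $\mu_i(\theta)$ is a positive multiple of $\cos^2(\theta-\gamma_i)$. Take the interval between adjacent zeros of the two cosines and shrink it slightly. For each of the $n^2$ selections, $\mu_1-\mu_2$ has opposite signs at its ends, and (a) holds throughout. Moreover, $q_{\bk_1}$ and $q_{\bk_2}$ have no common non-trivial zero. These facts persist for small $\bm\alpha$, for which no vector is resonant. So Lemma~\ref{lem:approx} applies. The $n^2$ crossings are distinct, because a symmetric tridiagonal matrix with non-zero off-diagonal entries has simple eigenvalues.
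\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}\textup{(v)}]
We use only continuous flows. As in \eqref{eq:limitB}, when $N\to\infty$,
\[
M(\sqrt N\bc,N\bk)\to M_\infty(\bc,\bk)=\operatorname{diag}\Big(\frac{(\rho_j+\rho_{j+1})(\bc_j\cdot\bk)^2}{\sigma_jk^3}\Big).
\]
The coefficients of these quadratic forms converge locally uniformly in $\bk\in\R^2\setminus\{0\}$. Fix $\bc^0$ with $\bc^0_1=\be(0)$. The matrix $M_\infty(\bc^0,\bk)$ has the eigenvalue $1$ exactly on the union $\mathcal R$ of the curves
\[
k=\sigma_j^{-1}(\rho_j+\rho_{j+1})\cos^2(\theta_j-\gamma),\qquad j=1,\dots,n.
\]
Two of these curves either meet in finitely many points or come from identical entries of $M_\infty$. Choose an open arc of the outer envelope of $\mathcal R$ which meets only one of the distinct curves, and on which no cosine vanishes.

The arc is analytic and not straight. At almost every pair $(\bk_1^0,\bk_2^0)$ of its points, the tangents are therefore not parallel. For integers $p_1,p_2\neq0$, the map $(\bk_1^0,\bk_2^0)\mapsto p_1\bk_1^0+p_2\bk_2^0$ is a local diffeomorphism at such pairs. It thus avoids the null set $\mathcal R$ almost everywhere. Multiples $p\bk_i^0$ with $|p|\geq2$ lie beyond the envelope. We can hence choose independent $\bk_1^0,\bk_2^0$ on the arc such that $\Z\bk_1^0+\Z\bk_2^0$ meets $\mathcal R$ only in $\pm\bk_1^0,\pm\bk_2^0$.

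Choose $\bk_i^N\in\Lambda'$ with $\bk_i^N/N\to\bk_i^0$. Let $\mu_i^N(\bc)$ be the largest eigenvalue of $M(\sqrt N\bc,\bk_i^N)$. Near $\bc^0$ the entries next to the diagonal are non-zero. By the Perron--Frobenius theorem, applied after a shift and changes of sign, this eigenvalue is simple and its unit eigenvector $\bxi$ has no zero entry. Its differential is $\bxi\cdot(dM)\bxi$. As $N\to\infty$, the vector $\bxi$ approaches the top eigenspace of $M_\infty$, on which $dM_\infty$ is scalar. So $(\mu_1^N,\mu_2^N)$ converges in $C^1$ near $\bc^0$ to $(M_\infty(\cdot,\bk_1^0)_{jj},M_\infty(\cdot,\bk_2^0)_{jj})$ for a fixed $j$.

The limit equals $(1,1)$ at $\bc^0$ and has an invertible derivative there. For large $N$ we obtain $\bc^N\to\bc^0$ with $\mu_1^N=\mu_2^N=1$ and independent differentials. No other vector $p_1\bk_1^N+p_2\bk_2^N\neq0,\pm\bk_1^N,\pm\bk_2^N$ is critical at $\sqrt N\bc^N$. For large $|p_1|+|p_2|$ this follows from the bound $M=\mathcal O(|\bc|^2/k)$, and for the finitely many other pairs it follows from the convergence. All non-zero vectors of $\Z\bk_1^N+\Z\bk_2^N$ are too long to be resonant. Now apply Theorem~\ref{thm:local} with this sublattice in place of $\Lambda'$.
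\end{proof}

\subsection{Discussion of the remaining restrictions}\label{sec:limits}
If $\bk$ is resonant in all $n+1$ layers, then \eqref{eq:ode} with $\bxi=0$ has an $(n+1)$-dimensional space of solutions, while \eqref{eq:jump} imposes $n$ conditions. So $\bk$ is critical at every laminar flow. In view of the results above, \emph{Assumption~\ref{ass} holds for some basis and some laminar flow if and only if the problem is not totally resonant}.

For $n=m=1$ a prescribed basis can fail. Take $\bk_2=\bk_1^\perp$, $\alpha_1^2=k_1^2+(\pi/(2h_1))^2$ and $|\alpha_1|h_1<\pi$. No vector is resonant, but $\kappa_1(k_1)=0$, so $M_{\bk_2}=-M_{\bk_1}$. The two vectors are never critical together, and no wave family has these modes.

Finally, the small jumps in Theorem~\ref{thm:fine}(ii) cannot be avoided within Assumption~\ref{ass}.

\begin{proposition}
Let $n=2$ and let $\Lambda$ be a square lattice. Let $h_j=h$, $\alpha_j=\pi/(2h)$, $\rho_j=\rho^j$ and $\sigma_j=\sigma\rho^j$, where $0<\rho<1$ and $h,\sigma>0$. No vector is resonant, yet no continuous flow is simple for any basis. Likewise, \cite[Assumption 5.1]{Seth} fails for every basis.
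\end{proposition}
\begin{proof}
There is no resonance, since $\alpha_jh_j<\pi$. The quantities $\alpha_j,\kappa_j,s_j$ do not depend on $j$. For a continuous flow, put $(X,Y)=(X_1^+,Y_1^+)$. Then $(X_2^+,Y_2^+)=(Y,-X)$. With $S=(1-\rho)g+\sigma k^2$, formula \eqref{eq:A} gives
\[
\rho^{-3}f_{\bk}=\big(S-(1+\rho)\kappa X^2+(1-\rho)\alpha XY\big)\big(S-(1+\rho)\kappa Y^2-(1-\rho)\alpha XY\big)-\rho s^2X^2Y^2.
\]
Replacing $\bk$ by $\bk^\perp\in\Lambda'$ replaces $(X,Y)$ by $(Y,-X)$. Hence $f_{\bk^\perp}=f_{\bk}$ on continuous flows. At a continuous crossing, Assumption~\ref{ass}(iii) therefore forces $\bk_2=\pm\bk_1^\perp$. Then $df_{\bk_1}$ and $df_{\bk_2}$ agree on the plane of continuous flows, which contradicts the transversality required in \cite[Assumption 5.1]{Seth}.

For the first assertion, ``simple'' is to be understood within the class of continuous flows, that is, with the differentials in Assumption~\ref{ass}(ii) restricted to that plane. This is the sense in which the flows in Theorem~\ref{thm:fine}(i) and (v) are simple, and the same contradiction applies.
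\end{proof}
We do not know whether, in this example, a wave family with period lattice $\Lambda$ can nevertheless be found with the parameter $\bc$ continuous throughout.

\appendix
\section{Two quoted theorems}\label{sec:appendix}
The first is a special case of \cite[Theorem 1.8]{PW}. It applies because the real exponential field is o-minimal \cite{Wil}.

\begin{theorem}[Pila--Wilkie]\label{thm:PW}
Let $Z\subset\R^p$ be definable, with real parameters, in $(\R,+,\cdot,<,\exp)$. Suppose that $Z$ contains no semialgebraic set of positive dimension. For every $\varepsilon>0$, the number of points of $Z\cap\Z^p$ of norm at most $T$ is $\mathcal O(T^\varepsilon)$ as $T\to\infty$.
\end{theorem}

The second is a special case of \cite[Theorem B.1]{CWW}, which builds on the analytic theory of Dancer, Buffoni and Toland; see \cite{BT}.

\begin{theorem}[Chen--Walsh--Wheeler]\label{thm:CWW}
Let $\mathcal W,\mathcal Z$ be Banach spaces, let $\mathcal U\subset\mathcal W\times\R$ be open, and let $\mathcal G:\mathcal U\to\mathcal Z$ be real analytic. Put
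\[
\mathsf N(w,a)=\|w\|+|a|+1/\operatorname{dist}((w,a),\partial\mathcal U).
\]
Assume that $D_w\mathcal G$ is Fredholm of index zero at all zeros of $\mathcal G$, and that every sequence of zeros with $\mathsf N$ bounded has a convergent subsequence. Let $(w_0,a_0)$ be a zero at which $D_w\mathcal G$ is invertible. Then the local curve of zeros through $(w_0,a_0)$ extends to a continuous curve of zeros $(w(s),a(s))$, $s\in\R$, which has a real analytic reparametrisation near each point. Either the curve is periodic for $s>0$, or $\mathsf N(w(s),a(s))\to\infty$ as $s\to\infty$.
\end{theorem}

\end{document}
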